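\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Inner endomorphisms over tame and wild rings]
{Inner endomorphisms of algebras come from modules\\
when the base ring is tame,\\ and need not when it is wild}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergman determined the extended inner endomorphisms of an associative
algebra $R$ over a field.
He asked whether, over an arbitrary commutative ring $K$, they all
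arise from module isomorphisms $P\ot_K R\cong R$, and whether every
extended inner derivation is induced by an element of $R$.

For noetherian $K$ we show that each question has a positive answer for
all $K$-algebras if and only if $K$ maps onto no artinian triad and no
Drozd ring.
This is the condition that separates tame from wild module categories.
For the ``if'' direction we exclude one inseparable singularity,
which needs an imperfect residue field of characteristic~$2$.
In the positive case we classify the extended inner endomorphisms of
every $K$-algebra, with no assumption of flatness or finiteness.
\end{abstract}
\maketitle

\section*{Overview.}

In \S\ref{S.main} we recall Bergman's theorem and questions, state our
result, and discuss related work.
In \S\ref{S.split} the positive half of the result is reduced to
complete local rings, and is proved for Dedekind domains.
The counterexamples are in \S\ref{S.wild}.

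The main case left after this is that of a node.
We collect some tools in \S\ref{S.pointed}, use them in
\S\ref{S.strings} to prove a vanishing theorem over $k[x,y]/(xy)$, and
finish the proof in \S\ref{S.nodes}.
The cases that remain open are recorded in \S\ref{S.concl}.

\section{Two questions, and their answer.}\label{S.main}

Let $K$ be a commutative ring, and write $\ot$ for $\ot_K$.
Algebras are associative and unital.
An {\em extended inner endomorphism} of a $K$-algebra $R$ assigns to
each homomorphism $f:R\to S$ an endomorphism $\beta_f$ of $S$,
naturally in $f$.
Extended inner automorphisms and derivations are defined in the same way.

For $c=\sum a_i\ot b_i\in R\ot R$, put $\mu(c)=\sum a_ib_i$ and
\[
c_{12}=\sum a_i\ot b_i\ot1,\qquad c_{13}=\sum a_i\ot1\ot b_i,\qquad
c_{23}=\sum 1\ot a_i\ot b_i.
\]
Similar subscripts will be used in other tensor products.
By \cite[\S2]{Be}, the extended inner endomorphisms are the systems
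$s\mapsto\sum f(a_i)\,s\,f(b_i)$, and they correspond bijectively to the
tensors $w=\sum a_i\ot b_i$ such that
\begin{equation}\label{d.w}
\mu(w)=1,\qquad w_{13}=w_{12}\,w_{23}.
\end{equation}
We identify each system with its tensor.
By \cite[\S6]{Be}, the extended inner derivations correspond to the
{\em cocycles}, that is, the solutions of
\begin{equation}\label{d.c}
c_{13}=c_{12}+c_{23}.
\end{equation}
Note that \eqref{d.c} implies $\mu(c)=0$.
The derivations induced by elements of $R$ are the {\em coboundaries}
$r\ot1-1\ot r$.
The quotient $H^1(R)$ is the first cohomology of the Amitsur complex
$C(R):R\to R^{\ot2}\to R^{\ot3}\to\cdots$.
The cohomology in degree zero is the {\em dominion}
\[
D=D(R)=\{d\in R\mid d\ot1=1\ot d\}.
\]
This is a central subalgebra (apply the maps $a\ot b\mapsto arb$), and
$R\ot_DR=R\ot R$.

When $K$ is a field and $R\neq0$, Bergman \cite[Theorem~6]{Be} proves
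that every solution of \eqref{d.w} has the form
\begin{equation}\label{d.ab}
w=\sum_{i=1}^n a_i\ot b_i,\qquad ab=1,\qquad ba=I_n,
\end{equation}
for a row $a$ and a column $b$ which are unique up to $\mathrm{GL}_n(K)$.
For general $K$ he observes that a $K$-module $P$ with an isomorphism of
right $R$-modules $a:P\ot R\to R$ gives an extended inner endomorphism,
in which $\beta_f(s)$ acts on $S\cong P\ot S$ as $1\ot s$.
The corresponding $w$ is characterized by
\begin{equation}\label{d.wp}
w\,p=p\ot1\quad\text{for all }p\in a(P\ot1),
\end{equation}
where $R$ acts on $R\ot R$ through the outer factors.
Let us say that such a $w$ {\em comes from a module}.
Questions~7 and~9 of \cite{Be} ask whether every $w$ comes from a
module, and whether $H^1(R)$ is always zero.

The answer involves two kinds of artinian local ring $(K,\m)$, whose
names we take from \cite{KL}.
An {\em artinian triad} has $\m^2=0$ and $\dim\m=3$, dimensions being
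taken over the residue field.
A {\em Drozd ring} has $\m^3=0$, has $\dim\m/\m^2=\dim\m^2=2$, and
contains an element $x\in\m\setminus\m^2$ with $x^2=0$.
The model is $k[x,y]/(x^2,xy^2,y^3)$.

Call a maximal ideal $\m$, with residue field $k$, {\em exceptional} if
$k$ has characteristic~$2$ and $\m/\m^2$ has a basis $x,y$ such that the
kernel of $\mathrm{Sym}^2(\m/\m^2)\to\m^2/\m^3$ is spanned by
$x^2-\alpha y^2$, where $\alpha\in k$ is not a square.
This cannot happen if $k$ is perfect.

\begin{theorem}\label{T.main}
Let $K$ be a commutative noetherian ring with no exceptional maximal ideal.
The following are equivalent.
\begin{itemize}
\item[(a)] Every extended inner endomorphism of every $K$-algebra comes
from a module.
\item[(b)] Every extended inner automorphism of every commutative
$K$-algebra of finite length over $K$ comes from a module.
\item[(c)] Every extended inner derivation of every $K$-algebra is
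induced by an element of that algebra.
\item[(d)] No homomorphic image of $K$ is an artinian triad or a Drozd ring.
\end{itemize}
Suppose these conditions hold, and let $R$ be any $K$-algebra.
Then
\[
w\ \longmapsto\ P_w=\{p\in R\mid w\,p=p\ot1\}
\]
is a bijection from the extended inner endomorphisms of $R$ to the
finitely generated projective $D$-submodules $P\subseteq R$ for which
multiplication $P\ot_DR\to R$ is bijective.
Composition corresponds to multiplication of submodules, and
automorphisms correspond to the modules of rank one.

The implications \textup{(a)}$\Rightarrow$\textup{(b)}$\Rightarrow$\textup{(d)}
and \textup{(c)}$\Rightarrow$\textup{(d)} hold for every commutative ring $K$.
\end{theorem}

In particular, the theorem decides both questions over every finitely
generated commutative ring, and over every noetherian ring containing $1/2$.
The answers are positive over Dedekind domains, coordinate rings of
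nodal curves, and $\Z[3i]$.
They are negative over $k[x,y]$, $k[t^2,t^3]$, $\Z[x]$ and $\Z[2i]$.

Here is how this relates to earlier work.
The questions of \cite{Be} on Lie algebras and on groups were answered
by Chirvasitu \cite{Ch} and Fournier-Facio \cite{FF} respectively.
For associative algebras, a solution of \eqref{d.w} is a descent datum.
Descent is effective along pure maps of commutative rings, by the theorem
of Joyal and Tierney (see \cite{Me}).
Maps out of $\Z$, or out of a Dedekind domain, factor as an epimorphism
followed by a pure map \cite{BK}, \cite{Pi}.
Our treatment of Dedekind domains is an elementary version of these two
ideas.
Raicu \cite{Ra} gave an Amitsur complex with $H^1\neq0$, which already
yields a negative answer to the question on derivations for one base ring.
He also proved that maps of commutative monoid rings have exact Amitsur
complexes, and Lemma~\ref{L.monomial} adapts his argument.
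Condition~(d) comes from the work of Drozd \cite{Dr} and of Klingler and
Levy \cite{KL} on tame and wild commutative rings; the latter authors
meet the same exception in characteristic~$2$.
Our contribution is to show that this condition governs Bergman's
questions, and in particular to obtain positive results over singular rings.

\section{Split endomorphisms, and Dedekind domains.}\label{S.split}

Given a solution $w$ of \eqref{d.w}, let $Q_w=\{q\in R\mid q\,w=1\ot q\}$.
Computing $q\,w\,p$ in two ways shows that $Q_wP_w\subseteq D$.
Call $w$ {\em split} if $1\in P_wQ_w$.
For instance, a tensor of the form \eqref{d.ab} is split.
An {\em epimorph} of $K$ is a commutative $K$-algebra $E$ such that
$E\ot E\to E$ is bijective.
For $E$-modules, tensor products over $E$ and over $K$ then agree.

\begin{definition}
Let $E=\{d\in D\mid d\ot1=1\ot d\text{ in }D\ot D\}$, and for each
maximal ideal $\m$ of $K$ let $N_\m=\{d\in D\cap\m R\mid\m d=0\}$.
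We call $R$ {\em good} if every solution of \eqref{d.w} is split,
$H^1(R)=0$, the ring $E$ is an epimorph of $K$, and $D=E+\sum_\m N_\m$.
\end{definition}

\begin{lemma}\label{L.good}
If $R$ is good, then assertions \textup{(a)} and \textup{(c)} of
Theorem~\ref{T.main}, and the classification in that theorem, hold for $R$.
\end{lemma}

\begin{proof}
Write $1=\sum a_ib_i$ with $a_i\in P_w$ and $b_i\in Q_w$.
Each $p\in P_w$ equals $\sum a_i(b_ip)$, and $b_ip\in D$.
So $P_w$ is finitely generated and projective over $D$, and
$r\mapsto\sum a_i\ot b_ir$ inverts the map $P_w\ot_DR\to R$.
Also $w=\sum w\,a_ib_i=\sum a_i\ot b_i$, so $P_w$ determines $w$.

Conversely, let $P$ be as in the theorem, and let $w$ be the image in
$R\ot_DR=R\ot R$ of the element of $P\ot_DR$ with product $1$.
Then $P\subseteq P_w$, and \eqref{d.w} follows.
Since $P$ is flat, $P\ot1$ is the kernel of
$P\ot_DR\to P\ot_DR\ot R$, $p\ot r\mapsto p\ot(1\ot r-r\ot1)$.
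Under $P\ot_DR\cong R$ this map becomes $r\mapsto w\,r-r\ot1$.
Hence $P=P_w$.

The module $P_wP_{w'}\cong P_w\ot_DP_{w'}$ is again of the stated kind.
It lies in the module attached to the composite of $w$ and $w'$, so by
the bijection just proved it equals that module.
Thus an automorphism has rank one.
If $P_w$ has rank one, then locally on $\operatorname{Spec}D$ we have
$P_w=aD$ and $Q_w=a^{-1}D$ for a unit $a$.
So $P_wQ_w=Q_wP_w=D$, and $Q_w$ gives an inverse to $w$.

Finally, each $N_\m$ has square zero, so $N=\sum N_\m$ is a nil ideal of
$D$, and $D/N=E/(E\cap N)$.
By lifting idempotent matrices we get a projective $E$-module $P$ with
$P\ot_ED\cong P_w$.
Then $P\ot R=P\ot_ER\cong P_w\ot_DR\cong R$, and \eqref{d.wp} holds.
\end{proof}

Goodness is unaffected if $K$ is replaced by a ring mapping onto $K$.
It can also be checked locally.

\begin{lemma}\label{L.local}
Let $K$ be noetherian.
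Suppose that for each maximal ideal $\m$ there is a flat local
$K$-algebra $K^+$, with maximal ideal $\m K^+$, over which $K^+\ot R$ is good.
Then $R$ is good.
\end{lemma}

\begin{proof}
The modules $P_w$, $Q_w$, $P_wQ_w$, $H^1(R)$, $D$, $E$ and $N_\m$
commute with this base change.
Each condition for goodness says that a certain $K$-module vanishes, and
the rings $K^+$ together detect vanishing.
\end{proof}

\begin{lemma}\label{L.summand}
Suppose that $R$ is an algebra over a local epimorph $K'$ of $K$, and
that $K'\to R$ has a $K'$-linear left inverse $\varphi$.
Then $D=K'$ and $H^1(R)=0$, and each solution of \eqref{d.w} has the form
\eqref{d.ab}, uniquely up to $\mathrm{GL}_n(K')$.
In particular, $R$ is good.
\end{lemma}

\begin{proof}
We may assume $K'=K$.
Applying $\varphi$ to the last tensor factor gives $D=K$, and shows that
every solution of \eqref{d.c} is a coboundary (as in \cite[Theorem~8]{Be}).

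Put $\pi(r)=(1\ot\varphi)(w\,r)$.
Applying $\varphi(-\,r)$ to the last factor of \eqref{d.w} gives
$\pi(r)\in P_w$, and $\pi$ fixes $P_w$.
As $\pi$ factors through a free module of finite rank, $P_w$ is a
finitely generated projective direct summand of $R$.
Let $a_1,\dots,a_n$ be a basis of it.
Applying $\varphi$ to the middle factor of \eqref{d.w} gives
$(\pi\ot1)w=w$, so $w=\sum a_i\ot b_i$ for some $b_i$.
Now $w\,a_j=a_j\ot1$ says that $b_ia_j=\delta_{ij}$.
In any expression \eqref{d.ab}, the row $a$ is a basis of $P_w$ and $b$
is its inverse, which gives uniqueness.
\end{proof}

We shall use the following reduction twice.
If $x\in K$ and $x^n=x^{n+1}r$ in $R$, then $x^nr^n$ is an identity
element for the ideal $x^nR$.
Hence
\begin{equation}\label{d.fitting}
R=R'\times R'',\quad\text{with $x$ invertible in $R'$ and nilpotent in $R''$.}
\end{equation}
All mixed tensor products vanish, so $R$ is good if $R'$ and $R''$ are.

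Now let $K$ be a complete discrete valuation ring with uniformizer $x$.
If $x^n\notin x^{n+1}R$ for all $n$, then $K$ is a pure submodule of $R$,
hence a direct summand \cite[Theorem~23]{Ka}.
Otherwise we have \eqref{d.fitting}.
There $R'$ is an algebra over the field of fractions, while the image of
$K$ in $R''$ is a self-injective ring, hence a direct summand.
Lemmas~\ref{L.local} and~\ref{L.summand} therefore give

\begin{corollary}\label{C.dedekind}
Every algebra over a field or a Dedekind domain is good.\qed
\end{corollary}

\section{What goes wrong over wild rings?}\label{S.wild}

Let $(B,\n)$ be a local ring having an ideal $V$ with $\n V=0$ and $\dim V=3$.
Take a basis $f_1,f_2,f_3$ of $V$, put $f_4=f_1+f_2+f_3$, and let
\begin{equation}\label{d.four}
R=\prod_{i=1}^4B/(f_i),\qquad\text{so that}\qquad
R\ot_BR=\prod_{i,j}B/(f_i,f_j).
\end{equation}
Let $c$ have components $c(1,2)=f_3$ and $c(2,1)=-f_3$, all others being zero.
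This is a cocycle, because it is alternating and any three of the $f_i$ span $V$.

Suppose that $c(i,j)\equiv r_i-r_j$ modulo $(f_i,f_j)$ for all $i,j$.
We may assume $r_4=0$.
After changing each $r_i$ modulo $f_i$, we then have $r_i=\lambda_if_4$
with $\lambda_i\in B/\n$.
The pairs $(1,3)$ and $(2,3)$ force $\lambda_1=\lambda_3=\lambda_2$, and
the pair $(1,2)$ gives $f_3\in(f_1,f_2)$, which is false.
So $c$ is not a coboundary.

This takes care of derivations over a triad.
A Drozd ring has no such ideal $V$, but we can produce one by blowing up twice.
We indicate base rings by subscripts.

\begin{lemma}\label{L.blowup}
Let $(S,\n)$ be a regular local ring with regular parameters $x,y$.
Put $t=x/y$ and $S_1=S[t]_{(y,t)}$.
Let $R\neq0$ be a commutative $S_1$-algebra of finite length, and let
$R_1=R/\operatorname{ann}(y)$.
Then multiplication by $y$ is an isomorphism
$C_{S_1}(R_1)\to\n\,C_S(R)$, and it embeds $H^1_{S_1}(R_1)$ in $H^1_S(R)$.
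\end{lemma}

\begin{proof}
Both $y$ and $yt$ can be moved from one factor to another in a tensor
product over $S$.
So the map is well defined, and it is surjective because $\n R=yR$.

Choose a minimal free cover $F\to R$ over $S$, with kernel $Z\subseteq\n F$.
Define $\rho_n:\n F^{\ot n}\cong\n\ot_SF^{\ot n}\to R_1^{\ot_{S_1}n}$ by
$s\ot\xi\mapsto(s/y)\,\bar\xi$.
Then $\rho_1(Z)=0$, by the definition of $R_1$.
Hence $\rho_n$ kills every tensor with a factor in $Z$, and so induces a
left inverse to our map.
The last assertion holds because $H^0(C_S(R)/\n\,C_S(R))=D(R/\n R)$ is
spanned by $1$, which lifts to $D(R)$.
\end{proof}

\begin{proposition}\label{P.wild}
If $K$ maps onto an artinian triad or a Drozd ring, then conditions
\textup{(b)} and \textup{(c)} of Theorem~\ref{T.main} fail.
\end{proposition}

\begin{proof}
We may assume that $(K,\m)$ is itself such a ring.
We first find a commutative algebra $R$ of finite length, and a cocycle
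$c$ which is not a coboundary, such that
\begin{equation}\label{d.small}
c\in\m(R\ot R),\qquad\m c=0.
\end{equation}
For a triad, use \eqref{d.four}.
By Cohen's theorem, a Drozd ring is $S/(x^2,xy^2,y^3)$ with $S$ as in
Lemma~\ref{L.blowup}.
Put $s=y/t$ and $S_2=S_1[s]_{(t,s)}$, with maximal ideal $\n_2$.
Let
\[
f_1=t^2+s^3,\quad f_2=s^2+t^3,\quad f_3=ts+t^3+s^3,\quad f_4=f_1+f_2+f_3,
\]
and let $R=\prod_iS_2/(f_i,\,yt\,\n_2^3)$.
Neither $t$ nor $s$ divides any $f_i$.
So $R$ has finite length, and $y$ and $t$ are nonzerodivisors modulo each $f_i$.
It is a $K$-algebra, since $x^2=yt\cdot t^2s$, $y^3=yt\cdot ts^2$ and $xy^2=ty^3$.
Two applications of Lemma~\ref{L.blowup} lead from $R$ to
$\prod S_2/(f_i,t\,\n_2^3)$, and then to $\prod S_2/(f_i,\n_2^3)$.
The last ring is \eqref{d.four} for $B=S_2/\n_2^3$ and $V=\n_2^2/\n_2^3$.
Multiplying the cocycle found there by $yt$ gives the desired $c$.

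Thus (c) fails.
By \eqref{d.small}, $w=1\ot1+c$ satisfies \eqref{d.w}, and it is an
automorphism, with inverse $1\ot1-c$.
Suppose that it comes from a module $P$.
Counting dimensions modulo $\m$ shows that $P/\m P$ is one-dimensional,
so $P$ is cyclic.
By \eqref{d.wp} there is then a unit $p\in R$ with $w\,p=p\ot1$.
Reducing this equation modulo $\m$, we see that $p$ is congruent modulo
$\m R$ to a unit $\lambda$ of $K$.
The equation now reads $\lambda c=p\ot1-1\ot p$, a contradiction.
\end{proof}

\section{Pointed modules and prime algebras.}\label{S.pointed}

In this section $K$ is noetherian.
We shall see that the vanishing of $H^1(R)$ depends only on the linear
conditions satisfied by $1\in R$.
The language is borrowed from the model theory of modules \cite{Pr}, where
our types are called pp-types, and our primeness is Ziegler's irreducibility.

A {\em pointed module} is a module with a chosen element, and pointed
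maps preserve these elements.
Algebras are pointed by $1$, and finite direct sums and tensor products
are pointed in the obvious way.
The complex $C(N)$ makes sense for every pointed module $N$.
Suppose that $(X,\xi)$ and $(N,n)$ are pointed modules, that
$h:X\ot X\to N$ is pointed, and that $f=h(-\ot\xi)$ and $g=h(\xi\ot-)$.
Then $f$ and $g$ agree on $H^0(X)$.
Applying $f\ot h$ and $h\ot g$ to \eqref{d.c} shows that for each cocycle $c$,
\begin{equation}\label{d.homotopy}
(f\ot f)c-(g\ot g)c\ =\ h(c)\ot n-n\ot h(c).
\end{equation}
In particular, any two pointed maps $f,g$ into an algebra agree on $H^0$
and $H^1$; take $h(a\ot b)=f(a)g(b)$.

A {\em formula} is a finitely generated pointed module $(X,\xi)$.
It defines in each module $N$ the submodule
$X(N)=\{f(\xi)\mid f:X\to N\}$, which is an ideal if $N$ is an algebra.
A pointed module $N$ {\em satisfies} $X$ if there is a pointed map
$X\to N$, and the formulas it satisfies make up its {\em type}.
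The type of an algebra is closed under tensor products.

\begin{lemma}\label{L.types}
\textup{(i)} If an algebra $R$ has the same type as a pointed module
$N$, and $H^1(N)=0$, then $H^1(R)=0$.

\textup{(ii)} For every set $\mathcal S$ of formulas there is an algebra
$R_{\mathcal S}$ whose type consists of the formulas having a pointed map
to a finite tensor product of members of $\mathcal S$.
\end{lemma}

\begin{proof}
(i) A cocycle of $R$ comes from a cocycle of some formula $X\to R$.
Map $X$ to $N$.
The cocycle becomes a coboundary in some formula $X'$ with $X\to X'\to N$.
Now map $X'$ to $R$, and use \eqref{d.homotopy}.

(ii) Let $N$ be the tensor product of infinitely many copies of each
member of $\mathcal S$, meaning the direct limit of the finite subproducts $N_\alpha$.
For $X\in\mathcal S$, each map $N_\alpha\to X\ot N_\alpha$ is a transition
map of this system, so $N\to X\ot N$ is a pure embedding.
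Writing $N^*=\operatorname{Hom}(N,\mathbb Q/\Z)$, it follows that
$\operatorname{Hom}(X,N^*)\to N^*$ has a section.
This says that $R_{\mathcal S}=\operatorname{End}_K(N^*)$ satisfies $X$.
Conversely, if $R_{\mathcal S}$ satisfies $Y$, then $Y(N^{**})=N^{**}$,
because $N^{**}$ is a right $R_{\mathcal S}$-module.
Since $N$ is pure in $N^{**}$, it satisfies $Y$, and hence so does some $N_\alpha$.
\end{proof}

Let $\mathfrak P(R)$ be the sum of all the ideals $X(R)$ that are proper.
In this paper an algebra will be called {\em prime} if $1\notin\mathfrak P(R)$.
Equivalently, $R\neq0$, and $R$ satisfies $Y\oplus Y'$ only if it
satisfies $Y$ or $Y'$.
Let $U(R)$ be the class of prime algebras whose type contains that of $R$.
For a formula $X$, write $R_X$ for $R_{\{X\}}$ and $U(X)$ for $U(R_X)$.
Thus $U(X)$ consists of the primes satisfying $X$.

If $R$ does not satisfy $X$, then neither does some member of $U(R)$.
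To see this, enlarge the type of $R$ to a set $\mathcal S$ which is
maximal subject to $R_{\mathcal S}$ not satisfying $X$.
Then $\mathcal S$ is the type of $R_{\mathcal S}$.
If $Y,Y'\notin\mathcal S$, then $X$ maps to both $Z\ot Y^{\ot n}$ and
$Z\ot Y'^{\ot n}$ for some $n$ and some $Z\in\mathcal S$.
So it maps to $Z\ot(Y\oplus Y')^{\ot2n}$, and $Y\oplus Y'\notin\mathcal S$.
Thus $R_{\mathcal S}$ is prime.

It follows that $U(R)$ determines the type of $R$.
By Lemma~\ref{L.types}(i), we may call $U(R)$ {\em acyclic} when $H^1(R)=0$.
The definitions give
\[
U(R\times R')=U(R)\cup U(R'),\qquad U(R\ot R')=U(R)\cap U(R').
\]
We need two pieces of a Mayer--Vietoris sequence.

\begin{lemma}\label{L.MV}
\textup{(i)} If $H^1(R)=H^1(R')=0$ and
$D(R\ot R')=D(R)\ot1+1\ot D(R')$, then $H^1(R\times R')=0$.

\textup{(ii)} If $H^1(R\times R')=H^1(R\ot R')=0$, then $H^1(R)=0$.
\end{lemma}

\begin{proof}
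A tensor over $R\times R'$ has four components $(c,e,e',c')$, lying in
$R\ot R$, $R\ot R'$, $R'\ot R$ and $R'\ot R'$.

(i) Given a cocycle, we may assume $c=c'=0$.
Then $e_{13}=e_{23}$ in $R\ot R\ot R'$, and $e_{12}=e_{13}$ in
$R\ot R'\ot R'$, so $e\in D(R\ot R')$.
Subtracting the coboundary of an element of $D(R)\times D(R')$, we may assume $e=0$.
Then $1\ot e'=0$ in $R\ot R'\ot R$, and multiplying the outer factors gives $e'=0$.

(ii) Let $c$ be a cocycle of $R$.
For some $e\in R\ot R'$ we have $c_{13}=e_{12}-e_{34}$ in $R\ot R'\ot R\ot R'$.
Multiplying the two factors $R'$ gives $c_{12}=e_{13}-e_{23}$ in $R\ot R\ot R'$.
Multiplying the two factors $R$ gives $e_{12}=e_{13}$ in $R\ot R'\ot R'$.
These equations show that $(c,e,-e_{21},0)$ is a cocycle of $R\times R'$.
It is a coboundary, and hence so is $c$.
\end{proof}

\section{The case of $k[x,y]/(xy)$.}\label{S.strings}

Let $k$ be any field, and let $K=k[x,y]/(xy)$, graded by $\deg x=1$ and $\deg y=-1$.
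Our aim is to show that $U(L)$ is acyclic for every finite-dimensional
pointed module $L$.
We first treat algebras defined by a periodic string or by a single
finitely generated string, then glue these, and finally compare a
general $L$ with a sum of strings.

We begin with the calculus of words of Gelfand and Ponomarev \cite{GP}.
For elements of a module, let $a\xrightarrow{+}b$ mean $xa=b$, and let
$a\xrightarrow{-}b$ mean $a=yb$.
A finite sequence $u$ of signs gives a composite relation $\xrightarrow{u}$.
Let $\dom u$ and $\im u$ be its domain and image, and put
$\ker u=\{a\mid a\xrightarrow{u}0\}$ and $\ind u=\{b\mid0\xrightarrow{u}b\}$.
Since $xy=0$,
\begin{equation}\label{d.chain}
\ker u=\ker(u-)\subseteq\dom(u-)\subseteq\ker(u+)\subseteq\dom(u+)=\dom u.
\end{equation}

A {\em word} $\omega$ is an interval $I\subseteq\Z$ containing $0$,
together with a sign $\omega_i$ whenever $i-1,i\in I$.
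The {\em string module} $M(\omega)$ has a basis of elements $e_i$ of degree $i\in I$.
We set $xe_{i-1}=e_i$ if $\omega_i=+$, and $ye_i=e_{i-1}$ if
$\omega_i=-$; all other products are zero.
It is pointed by $e_0$.
The {\em right half} of $\omega$ is $\omega_1,\omega_2,\dots$, and its
{\em left half} is $-\omega_0,-\omega_{-1},\dots$.
A finite half is terminated by the symbol $0$.
Exchanging $x$ with $y$ and $i$ with $-i$ exchanges the halves, so each
statement below has a mirror image.

Order halves lexicographically, with $+>0>-$, and write $\nu\geq\omega$
if this holds on both sides.
There is then a {\em canonical} pointed map $M(\nu)\to M(\omega)$.
It takes $e_i$ to $e_i$ if the words agree between $0$ and $i$, and to
zero otherwise.
Call $\nu$ {\em finitary} if each half ends in $0$ or in $+++\cdots$.
Then $M(\nu)$ is a formula.
If its left half is $+++\cdots$ we call it a {\em right formula}; these
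define the submodules $\dom u$ and $\ker(u+)$.
Left formulas are their mirror images, and we count the zero module as both.
A finitary word defines the intersection of the submodules given by its two halves.
Replacing tails of the infinite halves of $\omega$ by $+++\cdots$ gives
its {\em approximants} $\nu$, and $M(\omega)$ is the direct limit of these $M(\nu)$.

Each nonzero element $a$ of a module $N$ has a word $\omega$.
Suppose the initial segment $u$ of its right half has been found.
We append $-$ if $a\in\dom(u-)$; failing that, we append $0$ if
$a\in\ker(u+)$; and otherwise we append $+$.
By \eqref{d.chain},
\begin{equation}\label{d.word}
\begin{aligned}
&u\text{ begins the right half of }\omega\iff a\in\dom u\setminus\ker u,\\
&a\in M(\nu)(N)\iff\nu\geq\omega\qquad(\nu\text{ finitary}).
\end{aligned}
\end{equation}
So a homomorphism which does not kill $a$ cannot raise its word.
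The grading shows that the word of $e_0\in M(\omega)$ is $\omega$.
The word of a nonzero algebra $R$ means the word of $1$.
Call $R$ {\em unmixed} if $1\notin A(R)+B(R)$ whenever $A$ is a right
formula, $B$ is a left formula, and $R$ satisfies neither.
Prime algebras are unmixed.

\begin{lemma}\label{L.mult}
Let $R$ be unmixed, with word $\omega$.
Then $M(\omega)$ has a $K$-bilinear multiplication, not necessarily
associative, with identity $e_0$ and with $e_ie_j\in\{e_{i+j},0\}$.
It can be chosen to commute in each variable with the shift
$e_i\mapsto e_{i+p}$, for every period $p$ of $\omega$.
\end{lemma}

\begin{proof}
Let $N=M(\omega)^{\ot2}$ and $n=e_0\ot e_0$.
A map $N\to M(\omega)$ of degree zero is the same as a linear functional
on $\bigoplus_{i\in I}N_i$ which kills the following: the elements $a-b$
with $a\in N_{i-1}$, $b\in N_i$ and $a\xrightarrow{\omega_i}b$; the space
$yN_{i+1}$ if $i=\max I$; and the space $xN_{i-1}$ if $i=\min I$.

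Suppose that $n$ is a sum of such elements.
Separating the two sides of $0$, we get $n=n^++n^-$ with $n^\pm\in N_0$.
Here $n^+$ lies either in $\ker u$ for an initial segment $u$ of the
right half, or in $\dom(u-)$ with the right half equal to $u0$.
So $n^+\in A(N)$ for a right formula $A$ not satisfied by $R$, and
likewise $n^-\in B(N)$.
The relation $n\in A(N)+B(N)$ already holds in $M(\nu)^{\ot2}$ for some
approximant $\nu$.
That module has a pointed map to $R$, contradicting the hypothesis.

Hence there is a bilinear multiplication $e_ie_j=\epsilon_{ij}e_{i+j}$
with $\epsilon_{00}=1$.
Each equation expressing bilinearity says that two of the
$\epsilon_{ij}$ are equal, or that one is zero.
So we get another solution by giving the value $1$ to the coefficients
linked to $\epsilon_{00}$ by these equalities, and $0$ to the rest.
The former include all $\epsilon_{i0}$ and $\epsilon_{0j}$.
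If $p$ is a period, the translations by $(p,0)$ and $(0,p)$ preserve the
equations and take $(0,0)$ into this class, so they preserve the class.
\end{proof}

\begin{lemma}\label{L.monomial}
Let $M=M(\omega)$ be as in Lemma~\ref{L.mult}.
Let $G$ be the group generated by the shift by a period $p$ of $\omega$,
where $p=0$ is allowed.
Then $H^1(M\ot_{kG}\Lambda)=0$ for every $kG$-algebra $\Lambda$.
\end{lemma}

\begin{proof}
The relations defining $M^{\ot n}$ only identify tensors
$e_{i_1}\ot\dots\ot e_{i_n}$ with one another or with zero.
So the distinct nonzero ones form a basis, which is permuted by $G^n$.
For $N=M\ot_{kG}\Lambda$, the module $N^{\ot n}$ is accordingly a direct
sum of subspaces, one for each orbit.
Each consists of the coinvariants of $\Lambda^{\ot_kn}$ under the
stabilizer of that orbit.
The multiplication of $M$ gives a unital multiplication on $N$.
Multiplying two adjacent factors, or inserting the identity, takes the
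subspace of an orbit into that of an orbit, or to zero.

Let $c$ be a cocycle.
We may assume that it is homogeneous, of degree $i$ modulo $p$.
Let $a\ot b$ be a basis tensor whose orbit is neither that of $e_i\ot e_0$
nor that of $e_0\ot e_i$.
By multiplying adjacent factors we see that the orbit of $a\ot e_0\ot b$
determines that of $a\ot b$, and contains no tensor beginning or ending with $e_0$.
So \eqref{d.c} shows that $c$ has no component on the orbit of $a\ot b$.

Suppose that $e_i\ot e_0$ and $e_0\ot e_i$ lie in different orbits, and
write $c=c'+c''$ accordingly.
Multiplication shows that the three placements of $e_i$ in
$e_0\ot e_0\ot e_0$ also lie in different orbits.
So $c'_{13}=c'_{12}$ and $c''_{13}=c''_{23}$.
Multiplying once more gives $c=r\ot1+1\ot r'$, and $r+r'=\mu(c)=0$.

Suppose instead that $e_i\ot e_0=ge_0\ot g^{-1}e_i$ with $g\in G$.
Then $d=g^{-1}e_i$ satisfies $d\ot e_0=e_0\ot d$.
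The stabilizer of $d\ot e_0$ is $\{(h,h^{-1})\mid h\in G_0\}$ for some subgroup $G_0$.
That of $d\ot e_0\ot e_0$ consists of the triples in $G_0^3$ with product $1$.
Indeed, these triples fix it because $d$ can be put in any position, and
multiplying adjacent factors shows that no others do.
So the relevant part of $C(N)$, through degree $2$, is the Amitsur
complex of $\Lambda$ over $kG_0$.
That ring is $k$ or a Laurent polynomial ring over $k$, and
Corollary~\ref{C.dedekind} applies.
\end{proof}

For a nonempty sequence $u$, let $u^{\Z}$ be the periodic word with right
half $uuu\cdots$.

\begin{lemma}\label{L.periodic}
Let $R$ be an algebra with $1\in\dom u\cap\im u$.
Then $\ker u=\ind u$.
If this ideal is proper, then $R$ has word $u^{\Z}$ and $H^1(R)=0$.
\end{lemma}

\begin{proof}
The relation $\xrightarrow{u}$ is a sub-bimodule of $R\oplus R$ which
projects onto both factors.
So it induces a bimodule isomorphism $R/\ker u\cong R/\ind u$.
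Comparing annihilators gives $\ker u=\ind u$, and the isomorphism is
multiplication by a central unit $\tau$ of $\Lambda=R/\ker u$.

Assume $\Lambda\neq0$.
Then $1$ lies in $\dom u^n\setminus\ker u^n$ and in
$\im u^n\setminus\ind u^n$ for all $n$, so the word is $\omega=u^{\Z}$.
We may now assume that the length $p$ of $u$ is the least period.
Let the shift by $p$ act on $\Lambda$ as $\tau$, and put
$N=M(\omega)\ot_{kG}\Lambda=\bigoplus_{0\leq i<p}e_i\ot\Lambda$.
Some prime in $U(R)$ has $1\notin\ker u$, and so has word $\omega$.
Thus Lemma~\ref{L.monomial} gives $H^1(N)=0$.
It remains to find pointed maps in both directions between $N$ and $R$.

Choose a $k$-linear section $\sigma:\Lambda\to R$ with $\sigma(1)=1$.
We have $\sigma(\lambda)\xrightarrow{u}\sigma(\tau\lambda)$.
Choosing the intermediate terms linearly in $\lambda$ defines a pointed
map $\iota:N\to R$.

Next let $\phi_0:R\to\Lambda$ be the quotient map, and let $\phi_p=\tau^{-1}\phi_0$.
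We want linear maps $\phi_1,\dots,\phi_{p-1}$ such that
$\phi_{i-1}(a)=\phi_i(b)$ whenever $a\xrightarrow{\omega_i}b$.
Regard these conditions as relators in $R^{p+1}$.
A sum of relators supported on the two outer coordinates has the form
$(a,0,\dots,0,-b)$ with $a\xrightarrow{u}b$, and then $\phi_0(a)=\phi_p(b)$.
So the $\phi_i$ exist, and $\pi(r)=\sum_{0\leq i<p}e_i\ot\phi_i(r)$ is $K$-linear.

The diagonal blocks of $\pi\iota$ are identity maps.
Each homogeneous component of $\pi\iota$, for the grading modulo $p$, is
an endomorphism of $N$.
A nonzero element of $e_i\ot\Lambda$ has the word of $e_i$, and these $p$
words have distinct right halves.
Ordering the summands by these halves makes $\pi\iota$ unitriangular.
So $(\pi\iota)^{-1}\pi$ is a pointed map $R\to N$.
\end{proof}

For finitary $\nu$, write $R_\nu$ for $R_{M(\nu)}$, and call
$U_\nu=U(R_\nu)$ a {\em basic} class.
It consists of the primes whose word is $\leq\nu$.
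So an intersection of two basic classes is basic.

\begin{lemma}\label{L.basic}
If $R_\nu$ is nonzero, with word $\omega$, then it is unmixed and has the
same type as $M(\omega)$.
Hence every basic class is acyclic.
\end{lemma}

\begin{proof}
If $R_\nu$ is not unmixed, then $e_0^{\ot m}\in A(N)+B(N)$ for some
$N=M(\nu)^{\ot m}$, where $A$ and $B$ are right and left formulas which
$R_\nu$ does not satisfy.
Choose a prime in $U_\nu$ not satisfying $A$, with word $\omega'$.
The canonical map $M(\nu)\to M(\omega')$ and Lemma~\ref{L.mult} give a
pointed map $N\to M(\omega')$.
Let $\phi:N\to k$ be its $e_0$-coefficient.
The graded subspace $A(M(\omega'))$ does not contain $e_0$, so $\phi$ kills $A(N)$.

Suppose that $\phi(e_{j_1}\ot\dots\ot e_{j_m})\neq0$, where the indices
are not all zero.
Their sum is zero, so both signs occur among them.
For each of these indices $j$, the words $\nu$ and $\omega'$ agree between $0$ and $j$.
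Moreover $M(\omega')$ has an endomorphism taking $e_0$ to $e_j$, namely
multiplication by $e_j$, and one taking $e_j$ to $e_0$, namely
multiplication by the other factors.
So $j$ is a period of $\omega'$.
Thus $\omega'=u^{\Z}$ for some $u$ such that $1\in\dom u\cap\im u$ in $R_\nu$.
The ideals $\dom u$ and $\im u$ are then all of $R_\nu$, so $R_\nu$
satisfies every approximant of $\omega'$.
Hence $M(\omega')$ does not satisfy $B$, and $\phi$ kills $B(N)$ too.
This contradicts $\phi(e_0^{\ot m})=1$.

So $\phi$ vanishes on every $e_{j_1}\ot\dots\ot e_{j_m}$ other than $e_0^{\ot m}$.
The mirror argument therefore produces the same functional $\phi$, and
shows that it kills $B(N)$.
This is again a contradiction, so $R_\nu$ is unmixed.

Now Lemma~\ref{L.mult} gives pointed maps $M(\nu)^{\ot m}\to M(\omega)$
for all $m$, while $R_\nu$ satisfies all approximants of $\omega$.
So the types agree.
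The last assertion follows from Lemma~\ref{L.monomial}, with $p=0$ and $\Lambda=k$.
\end{proof}

To glue basic classes we must compute their dominions.
These turn out to be spanned by elements attached to palindromes.

\begin{lemma}\label{L.dominion}
Let $\nu$ be finitary.
Suppose that $R$ satisfies the left formula given by $\nu$, that $R'$
satisfies the right formula given by $\nu$, and that $U(R\ot R')=U_\nu$.
Then $D(R\ot R')=D(R)\ot1+1\ot D(R')$.
\end{lemma}

\begin{proof}
We may assume $T=R\ot R'\neq0$.
Let $\omega$ be its word.
Let $A$ be the right formula given by $\nu$, and let $\omega'\geq\omega$
be the word of $R_A$.
Lemma~\ref{L.mult} applies to both words, by Lemma~\ref{L.basic}.
We claim that
\begin{equation}\label{d.prefix}
\text{if $u$ begins the right half of $\omega$, it begins that of $\omega'$.}
\end{equation}

Otherwise the right halves first differ at a place $n+1$ where $\omega_{n+1}=-$.
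Let $\omega''$ be $\omega$ cut off at $n$, so that $\omega''\leq\nu$.
Then $M(\omega'')$ is a submodule of $M(\omega)$.
In degrees $\geq0$ it agrees with the quotient of $M(\omega')$ by the
submodule spanned by the $e_h$ with $h>n$.
Define $e_ie_j$ in $M(\omega'')$ by the multiplication of $M(\omega)$ if
$\min(i,j)\leq0$, and by that of $M(\omega')$, read in this quotient, if $i,j\geq0$.
The two rules agree on the axes.
Each equation for bilinearity concerns two adjacent lattice points
$(i,j)$, and any two such points lie together in one of our two regions.
So this multiplication is bilinear.
Every $M(\nu)^{\ot m}$ therefore has a pointed map to $M(\omega'')$,
which gives $\omega''\leq\omega$.
This is false, and \eqref{d.prefix} is proved.

Let $u$ be a palindrome, and suppose that $1\xrightarrow{u}d$ and
$1\xrightarrow{u}d'$ in some algebra.
Moving one letter at a time across the tensor sign gives $d\ot1=1\ot d'$.
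So $d=d'$, and this element lies in the dominion.

Now take an element of $D(T)$.
It comes from $H^0(X)$ for some formula $X\to T$.
By Lemma~\ref{L.basic} there are pointed maps $X\to M(\nu')\to T$ for
some approximant $\nu'$ of $\omega$, and all pointed maps into $T$ agree on $H^0$.
By the grading, $D(T)$ is thus spanned by the images $d$ of basis
elements $e_i\in M(\nu')$ with $e_i\ot e_0=e_0\ot e_i$.
Suppose $d\neq0$ and, by symmetry, $i\geq0$.
These two tensors are then nonzero.
So they are identified by way of all the tensors $e_j\ot e_{i-j}$ with
$0\leq j\leq i$, which means that $u=\nu'_1\cdots\nu'_i$ is a palindrome.
We have $1\xrightarrow{u}d$, and the uniqueness of $d$ shows that $1\notin\ker u$.
By \eqref{d.word} and \eqref{d.prefix}, $1\in\dom u$ in $R_A$, hence in $R'$.
Uniqueness now gives $d\in1\ot D(R')$.
\end{proof}

\begin{corollary}\label{C.union}
Every finite union of basic classes is acyclic.
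\end{corollary}

\begin{proof}
After discarding redundant terms, write the union as
$U_{\nu_1}\cup\dots\cup U_{\nu_n}$, where the right halves of the words
decrease and the left halves increase.
Let $R=\prod_{i<n}R_{\nu_i}$ and $R'=R_{\nu_n}$, and let $\nu$ have the
left half of $\nu_{n-1}$ and the right half of $\nu_n$.
The hypotheses of Lemma~\ref{L.dominion} hold.
So the result follows by induction from Lemmas~\ref{L.basic} and~\ref{L.MV}(i).
\end{proof}

We now use the classification of finite-dimensional $K$-modules
(\cite{GP}; for arbitrary $k$ see \cite[Theorem~1.2]{CB}).
Each is a direct sum of string modules $M(\nu)$ with $\nu$ finite, and of
{\em band modules} $M(\nu)\ot_{k[t,t^{-1}]}V$.
In the latter, $\nu$ has period $p$, the element $t$ acts as the shift by
$p$, and $V$ is finite-dimensional.

\begin{lemma}\label{L.compare}
For each finite-dimensional pointed module $(L,l)$ there is a finite
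union $W\supseteq U(L)$ of basic classes such that the members of
$W\setminus U(L)$ have only finitely many words, all of them periodic.
\end{lemma}

\begin{proof}
Since $U(L\oplus L')=U(L)\cup U(L')$, we may assume that $L$ is a string
or a band, with word $\nu$.
Write $l=\sum v_ie_i$ with $v_i\in k$, respectively
$l=\sum_{0\leq i<p}e_i\ot v_i$ with $v_i\in V$.
For a string, let $X_j$ be $M(\nu)$ pointed at $e_j$.
For a band, let $X_j$ be the approximant of that pointed module which
keeps one period on each side.
In both cases every map $M(\nu)\to R$ to an algebra takes $e_j$ into
$X_j(R)$, and if $R$ satisfies $X_j$ then some such map takes $e_j$ to $1$.
Let $W$ be the union of the $U(X_i)$ with $v_i\neq0$.
Primeness gives $U(L)\subseteq W$.

Let $R\in U(X_i)$, with $v_i\neq0$.
Assume that its word is not $u^{\Z}$ for any segment $u$ of $\nu$ (of
length $\leq p$ in the band case).
This excludes finitely many words, and we shall show that $R\in U(L)$.

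Take $f:M(\nu)\to R$ with $f(e_i)=1$.
Let $j>i$ be the least index, if there is one, such that $R$ satisfies
$X_j$, and let $u$ be the segment from $i$ to $j$.
Then $1\in\dom u\cap\im u$, so $1\in\ker u$ by Lemma~\ref{L.periodic}.
We can therefore redefine $f$ to the right of $i$ so that it vanishes from $j$ on.
Do the same on the left.
Now $f(e_h)\in\mathfrak P(R)$ for all $h\neq i$.
For a string this gives $f(l)\notin\mathfrak P(R)$, so $R$ satisfies $L$.

For a band, the index $j$ exists on both sides, within distance $p$ of $i$.
So $f$ kills almost all the $e_h$.
Choose a functional $\lambda$ on $V$ with $\lambda(v_i)=1$.
Then $a\ot v\mapsto\sum_{n\in\Z}\lambda(t^{-n}v)f(t^na)$ is a map
$L\to R$ taking $l$ to $1$ modulo $\mathfrak P(R)$.
Again $R$ satisfies $L$.
\end{proof}

\begin{theorem}\label{T.vanish}
For every finite-dimensional pointed $k[x,y]/(xy)$-module $L$, we have $H^1(R_L)=0$.
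\end{theorem}

\begin{proof}
Let $U=U(R)$ be contained in a finite union $W$ of basic classes, and
suppose that the members of $W\setminus U$ have exactly $m$ words, all periodic.
By Lemma~\ref{L.compare} it suffices to prove that every such $U$ is acyclic.
We use induction on $m$, the case $m=0$ being Corollary~\ref{C.union}.

Let $u^{\Z}$ be one of the $m$ words, and let $X$ be the formula defining
$\dom u\cap\im u$.
The basic class $V=U(X)$ consists of the primes whose word is $\leq u^{\Z}$.
So $V\subseteq W$, and $U\cup V$ is acyclic by induction.
By Lemma~\ref{L.MV}(ii), it remains to show that $U\cap V=U(R\ot R_X)$ is acyclic.
If $1\notin\ker u$ in $R\ot R_X$, this is Lemma~\ref{L.periodic}.
Otherwise $U\cap V$ lies in the class $W'$ of those members of $W\cap V$
in which $1\in\ker u$.
This is a finite union of basic classes, none of whose members has word
$u^{\Z}$, and $W'\setminus(U\cap V)\subseteq W\setminus U$.
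So the induction hypothesis applies again.
\end{proof}

\section{General nodes, and the end of the proof.}\label{S.nodes}

Let $K=S/(xy)$, where $S$ is a complete regular local ring with regular
parameters $x,y$ and residue field $k$.
We do not assume that $S$ contains a field.
For a $K$-module $N$, put $\kappa N=xN\cap yN$.
This is killed by $\m=(x,y)$, and there is an exact sequence
\begin{equation}\label{d.patch}
0\to N/\kappa N\to N/yN\oplus N/xN\to N/\m N\to0.
\end{equation}

Let $R$ be a $K$-algebra.
If $x^n\in x^{n+1}R+yR$, then $x^{n+1}\in x^{n+2}R$, and
\eqref{d.fitting} splits off an algebra over the field $K[x^{-1}]$.
The same is true with $x$ and $y$ exchanged.
In proving goodness we may discard these factors.
By the discussion before Corollary~\ref{C.dedekind}, what remains is
either zero or satisfies the following condition:
\begin{equation}\label{d.reduced}
\text{the image of $K$ in each of $R/yR$, $R/xR$, $R/\m R$ is a nonzero direct summand.}
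\end{equation}
In particular, \eqref{d.reduced} holds for every nonzero algebra killed by a power of $\m$.
Under this condition, Lemma~\ref{L.summand} and \eqref{d.patch} show
that $C(R)/\kappa C(R)$ has $H^1=0$, and that its $H^0$ is the image of $K$.
Hence
\begin{equation}\label{d.kappa}
H^1(\kappa C(R))\cong H^1(R),\qquad D=K\cdot1+(D\cap\kappa R).
\end{equation}

\begin{lemma}\label{L.transfer}
For every $K$-algebra $R$ we have $H^1(\kappa C(R))=0$.
\end{lemma}

\begin{proof}
A cocycle comes from a cocycle $c\in\kappa(L\ot L)$ for some formula $(L,l)\to R$.
It suffices to prove the following.
\begin{itemize}
\item[$(*)$] For some $m$, the map $a\mapsto a\ot l^{\ot m}$ takes $c$ to
the coboundary of an element of $\kappa(L^{\ot(m+1)})$.
\end{itemize}
This statement involves only the $k$-spaces $\kappa(L^{\ot n})$ and the
maps that insert $l$.
We shall reproduce these over $K'=k[x,y]/(xy)$.

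Take a minimal free presentation $d:G\to F$ of $L$.
Since $\m F=xF\oplus yF$, we can write $d=d_x+d_y$ with images in the two summands.
The map $d_x$ induces a surjection $G\to\kappa L$, whose kernel is
$\ker d_x+\ker d_y\supseteq\m G$.
The same applies to the presentation
$\bigoplus F\ot\dots\ot G\ot\dots\ot F\to F^{\ot n}$ of $L^{\ot n}$.
Denoting reduction modulo $\m$ by a bar, we get
\begin{equation}\label{d.data}
\kappa(L^{\ot n})\cong
\Bigl(\bigoplus\bar F\ot\dots\ot\bar G\ot\dots\ot\bar F\Bigr)\Big/
\bigl(\,\overline{\ker d_x}+\overline{\ker d_y}\,\bigr),
\end{equation}
and the insertions depend only on $\bar l\in\bar F$.

Over the discrete valuation ring $K/yK$, choose bases of $G/yG$ and
$F/yF$ in which $d_x$ is diagonal, with entries zero or powers of $x$.
In the resulting bases for the $n$-th tensor power, $d_x$ is a direct sum
of zero maps and of rows $(x^{a_1},\dots,x^{a_r})$.
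The reduction of the kernel of such a row consists of the vectors whose
coordinates at the places of least exponent have sum zero.
So $\overline{\ker d_x}$ is determined, for all $n$, by the exponents and
the reductions of the two bases.
The same holds for $d_y$.

Use these reduced bases and exponents to define maps
$d'_x,d'_y:K'\ot_k\bar G\to K'\ot_k\bar F$.
Let $L'$ be the cokernel of their sum, pointed by $\bar l$.
By \eqref{d.data}, $L'$ has the same spaces and insertions as $L$.
Choose $q\geq2$ larger than all the exponents, and let $N=L'^{\ot n}$.
The torsion of $N/yN$ is killed by $x^{q-1}$, so $x^qN\cap yN=0$, and
similarly $y^qN\cap xN=0$.
It follows that $\kappa N\to\kappa(N/(x^q,y^q)N)$ is bijective.
So we may replace $L'$ by the finite-dimensional module $L'/(x^q,y^q)L'$.

Now $H^1(\kappa C(R_{L'}))=0$, by Theorem~\ref{T.vanish} and by
\eqref{d.kappa} over $k[[x,y]]/(xy)$.
So $c$ becomes the coboundary of an element of $\kappa X$ for some
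formula $X$ with $L'\to X\to R_{L'}$.
This $X$ has a pointed map to some $L'^{\ot m}$.
Let $g:L'\to L'^{\ot m}$ be the composite.
Then \eqref{d.homotopy}, with $h(a\ot b)=a\ot g(b)$, proves $(*)$ for
$L'$, and hence for $L$.
\end{proof}

\begin{proposition}\label{P.node}
Every algebra over $K=S/(xy)$ is good.
\end{proposition}

\begin{proof}
We may assume \eqref{d.reduced}.
Then $H^1(R)=0$ by \eqref{d.kappa} and Lemma~\ref{L.transfer}.
Since $D\cap\kappa R$ is a $k$-space, \eqref{d.kappa} also shows that
$K\cdot1$ is a direct summand of $D$.
So $E=K\cdot1$ and $D=E+N_\m$.

Let $w$ satisfy \eqref{d.w}.
By Lemma~\ref{L.summand} it has the form \eqref{d.ab} over $R/yR$ and over $R/xR$.
Over $R/\m R$ the two expressions have the same length $n$, and differ by
an element of $\mathrm{GL}_n(k)$.
Lifting this element to $\mathrm{GL}_n(K)$, we can make them agree.
By \eqref{d.patch} they then give a mutually inverse row and column over $R/\kappa R$.
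As $(\kappa R)^2=0$, these lift to mutually inverse $a,b$ over $R$, and
$w-\sum a_i\ot b_i\in\kappa(R\ot R)$.

The matrix with entries $b_j\,w\,a_h$ thus has the form $I+c$, where $c$
has entries in $\kappa(R\ot R)$.
By \eqref{d.w} and $ab=1$, we have $(I+c)_{13}=(I+c)_{12}(I+c)_{23}$.
Since $xy=0$, the product $c_{12}c_{23}$ vanishes, so the entries of $c$ are cocycles.
Lemma~\ref{L.transfer} gives $c=r\ot1-1\ot r$ for some matrix $r$ over $\kappa R$.
Then $a(I+r)$ and $(I-r)b$ express $w$ in the form \eqref{d.ab}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
Clearly (a) implies (b), and by Proposition~\ref{P.wild} each of (b) and
(c) implies (d).
Assume (d).
By Lemma~\ref{L.good} it suffices to show that every $K$-algebra is good,
and we do so by Lemma~\ref{L.local}.

Write the completion of $K$ at a maximal ideal as $S/I$, where $(S,\n,k)$
is a complete regular local ring and $I\subseteq\n^2$.
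Since $K$ maps onto no triad, $\dim S\leq2$.
If $\dim S\leq1$, use Corollary~\ref{C.dedekind}.
Otherwise let $W$ be the image of $I$ in $\n^2/\n^3$, a space of binary
quadratic forms.
We cannot have $W\subseteq kx^2$ for a regular parameter $x$, since $K$
would then map onto the Drozd ring $S/(x^2,\n^3)$.

Suppose that some $f\in I$ has a separable quadratic part.
After an unramified extension of $S$ of degree at most $2$, that part is
a product of two independent linear forms.
By successive approximation, $f=xy$ for suitable regular parameters
$x,y$, and Proposition~\ref{P.node} applies.

Suppose that $W$ contains no separable form.
In characteristic $\neq2$ it would consist of scalar multiples of squares.
Since $x^2-y^2$ is then separable, we would have $W\subseteq kx^2$ for
some $x$, which was excluded.
So $k$ has characteristic $2$, and $W\subseteq kx^2+ky^2$.
The maximal ideal is not exceptional, so $W=kx^2+ky^2$, and Nakayama's
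lemma gives $I=(x^2,y^2)$.
The ring $S/I$ is self-injective, and its socle is generated by $xy$.
Hence an algebra over it either contains it as a direct summand, or is an
algebra over $S/(xy)$.
Lemma~\ref{L.summand} and Proposition~\ref{P.node} cover these two cases.
\end{proof}

\section{Concluding remarks.}\label{S.concl}

Our classification of base rings leaves two cases open.
The first is that of an exceptional maximal ideal.
Our method fails there because the field extension which factors the
quadratic form turns it into a square, and so produces a wild ring.

\begin{question}
Let $k$ have characteristic $2$, and let $\alpha\in k$ be a nonsquare.
Do conditions \textup{(a)} and \textup{(c)} of Theorem~\ref{T.main} hold
for $k[[x,y]]/(x^2-\alpha y^2)$?
\end{question}

The second is that of rings which are not noetherian.
For these we have shown that (d) is necessary, but we make no claim that
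it is sufficient.

\begin{question}
Which non-noetherian commutative rings satisfy conditions \textup{(a)}
and \textup{(c)} of Theorem~\ref{T.main}?
Are the two conditions always equivalent?
\end{question}

\end{document}
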